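\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof for the Rigid Kernels of the Groups $G_d$]{A Short Proof that the Groups $G_d$ are Branch Groups with Non-Torsion Rigid Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saha and Krishna proved that their non-contracting self-similar groups $G_d$, for odd $d\ge3$, are branch groups with rigid kernel $\prod_{k\ge1}(\Z/2^k\Z)^{d^k-d^{k-1}}$. We give a short proof of this theorem which starts from the definition of $G_d$ and treats all odd $d$ alike. The key observation is that two consecutive generators satisfy the braid relation everywhere except below one vertex. We also recover the facts that these groups have exponential growth, are very strongly fractal and are not regular branch, together with the Hausdorff dimension of their closures.
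\end{abstract}

\maketitle

\section{Introduction}

Groups acting on rooted trees came to wide attention through the finitely generated infinite torsion groups of Grigorchuk \cite{Gri80} and of Gupta and Sidki \cite{GS83}. These examples are self-similar, and they are branch groups: on each level of the tree, some subgroup of finite index acts independently on the subtrees below that level. The two properties have since been developed into general theories \cite{BGS03,Gri00,Nek05}.

A branch group $G$ has three natural profinite completions $\widehat G$, $\widetilde G$ and $\overline G$, defined respectively by the normal subgroups of finite index, the rigid level stabilizers and the level stabilizers. The kernels of the natural maps $\widehat G\twoheadrightarrow\widetilde G$ and $\widetilde G\twoheadrightarrow\overline G$ are the branch kernel and the rigid kernel. To solve the congruence subgroup problem for $G$ is to describe them, and $G$ has the congruence subgroup property when both vanish.

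Pervova \cite{Per07} found the first branch groups without this property. Bartholdi, Siegenthaler and Zalesskii \cite{BSZ12} showed that the rigid kernel of the Hanoi towers group is the Klein four-group, and that the rigid kernel of a self-similar regular branch group always has finite exponent. Garrido and \v{S}uni\'c \cite{GS25} later constructed such groups whose rigid kernel is an infinite elementary abelian $2$-group.

Saha and Krishna introduced the non-contracting groups $G_d$ in \cite{SK24}. In \cite{SK25} they proved that, for every odd $d\ge3$, the group $G_d$ is a branch group with rigid kernel
\[
\prod_{k\ge1}(\Z/2^k\Z)^{d^k-d^{k-1}},
\]
and so obtained the first rigid kernels with elements of infinite order. Theirs is the only proof we know of. It builds on several results of \cite{SK24}: the exponent sum of each generator is well defined, $G_d$ is fractal, $G_d$ is weakly regular branch over its commutator subgroup, and the rigid stabilizers of $G_3$ are known. It then constructs rooted automorphisms in $G_d$, and determines the rigid stabilizers for $d\ge5$, the level stabilizers and the inverse limit by separate inductions.

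In this paper, we prove the theorem without assuming any result about $G_d$. In Section \ref{growth}, we show that the total exponent sum is a homomorphism $\ell:G_d\to\Z$ (cf.\ Lemma \ref{ell}), and we deduce that $G_d$ has exponential growth. In Section \ref{structure}, we compare the two sides of the braid relation for consecutive generators. This one computation shows that $G_d$ contains a copy of $\ker\ell$ below each vertex of the first level (cf.\ Lemma \ref{braid}), and it replaces the work with commutators and rooted automorphisms. The level stabilizers and rigid stabilizers are then read off from a single membership criterion (cf.\ Theorem \ref{stab}). We describe their quotients in coordinates for which the maps of the inverse system are projections (cf.\ Theorem \ref{quotient}). In Section \ref{kernel}, the rigid kernel follows at once (cf.\ Theorem \ref{main}), and we compute the Hausdorff dimension.

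The results recovered here are due to Saha and Krishna; our contribution is the proof. We keep several of their ideas: studying exponent sums of relators by passing to sections \cite{SK24}, the doubling formula \eqref{double}, and the use of the elements $a_i^{-1}a_{i+2}$ and of all children of a vertex but one as free parameters \cite{SK25}. The arguments for Corollary \ref{noncontracting}, Proposition \ref{branchkernel} and Theorem \ref{haus} are essentially theirs. Labelling each vertex by the image of its section in a quotient group is the method of \cite{GS25} for regular branch groups. Exponent sums are also used to describe stabilizers of groups of Hanoi type in \cite{CGN26}.

\section{Preliminaries}

In this section, we set up the notation, which largely follows \cite{SK25}. General references are \cite{BGS03,Nek05}.

Let $X=\{1,\dots,d\}$, and let $T$ be the rooted tree whose vertices are the words over $X$, with root $\varnothing$. We write $|w|$ for the length of a word $w$ over any alphabet. Products in $\Aut(T)$ are read from left to right, and $e$ is the identity. The section $g|_u$ is defined by $g(uv)=g(u)\,g|_u(v)$, so that $(gh)|_u=g|_u\,h|_{g(u)}$. We write $g=(g|_1,\dots,g|_d)\lambda_g$, where $\lambda_g\in S_d$ is the permutation induced on $X$. An automorphism fixing $X^k$ pointwise is identified with the tuple of its sections at $X^k$. If $h$ fixes $X$ pointwise, then
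\begin{equation}\label{conj}
(g^{-1}hg)|_{g(x)}=(g|_x)^{-1}\,h|_x\,g|_x\qquad(g\in\Aut(T),\ x\in X).
\end{equation}
For a vertex $v$, we denote by $v*h$ the automorphism that acts as $h$ on the subtree rooted at $v$ and trivially elsewhere.

Let $G\le\Aut(T)$. The \emph{level stabilizer} $\St(\widehat k)$ consists of the elements of $G$ that fix $X^k$ pointwise. The \emph{rigid level stabilizer} $\Rist(\widehat k)$ is generated by the elements of $G$ of the form $v*h$ with $v\in X^k$. The group $G$ is a \emph{branch group} if it is transitive on every level and every $\Rist(\widehat k)$ has finite index.

The group $G$ is \emph{self-similar} if it contains all sections of its elements. A self-similar, level-transitive group $G$ is called
\begin{itemize}
\item \emph{regular branch} if it has a subgroup $K$ of finite index with $x*h\in K$ for all $x\in X$ and $h\in K$;
\item \emph{very strongly fractal} if $\{g|_x:g\in\St(\widehat{k+1})\}=\St(\widehat k)$ for all $k\ge0$ and $x\in X$.
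\end{itemize}
A self-similar group is \emph{contracting} if there is a finite set which contains all sufficiently deep sections of each element.

From now on, $d\ge3$ is odd, and elements of $X$ and indices are read modulo $d$. The group $G=G_d$ is generated by $A=\{a_1,\dots,a_d\}$, where
\[
\lambda_{a_i}=(i\ \ i+1),\qquad
a_i|_x=\begin{cases}a_x&\text{if }x\in\{i,i+1\},\\ e&\text{otherwise.}\end{cases}
\]
It is self-similar, and the map $g\mapsto\lambda_g$ takes $G$ onto $S_d$.

All our computations use the following form of the product rule. Let $w$ be a word over $A\cup A^{-1}$. Place a token at $x\in X$ and apply the letters of $w$ in turn. Record $a_y$ whenever a letter of $A$ moves the token \emph{from} $y$, and record $a_y^{-1}$ whenever a letter of $A^{-1}$ moves it \emph{to} $y$. The recorded word, left unreduced, is denoted by $w|_x$. It represents the section of $w$ at $x$, and its length is at most $|w|$.

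\section{Growth of $G_d$}\label{growth}

In this section, we construct the homomorphism $\ell$ and use it to identify the monoid generated by $A$. Only Lemma \ref{ell} is needed for the rigid kernel.

\begin{lemma}\label{ell}
There is a homomorphism $\ell:G\to\Z$ with $\ell(a_i)=1$ for all $i$. For every $g\in G$, we have $\sgn\lambda_g=(-1)^{\ell(g)}$ and
\begin{equation}\label{double}
\sum_{x\in X}\ell(g|_x)=2\ell(g).
\end{equation}
In particular, $\ell$ takes even values on $\St(\widehat1)$.
\end{lemma}

\begin{proof}
For a word $w$, let $\ell(w)$ be the sum of its exponents. Place a token at each point of $X$. Every letter interchanges exactly two tokens, so both formulas hold for words. It remains to exclude \emph{bad} words, that is, words $w$ which represent $e$ and have $\ell(w)\ne0$.

Let $w$ be any bad word of the least possible length $n$. If $\ell(w|_x)\neq0$, then $w|_x$ is bad, and hence has length $n$. In that case every letter of $w$ moves the token starting at $x$, and $\ell(w|_x)=\ell(w)$. By \eqref{double}, this happens for exactly two tokens. Every letter of $w$ interchanges these two, so they always occupy the same pair of points. Thus a shortest bad word involves only one generator.

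Being shortest, $w$ is reduced, so $w=a_i^{\pm n}$. Here $n$ is even, since $\lambda_w=1$. But then $w|_i=(a_ia_{i+1})^{\pm n/2}$ is a bad word of length $n$ involving two generators, a contradiction.
\end{proof}

\begin{corollary}\label{noncontracting}
The group $G_d$ is not contracting.
\end{corollary}

\begin{proof}
The element $z=a_1\cdots a_d$ fixes $1$, and $z|_1=z$. Hence each power of $z$ is a section of itself at every level. These powers are distinct because $\ell(z)=d$.
\end{proof}

\begin{theorem}\label{trace}
The monoid generated by $A$ is defined by the relations $a_ia_j=a_ja_i$, where $j\notin\{i-1,i,i+1\}$. Hence $a_1$ and $a_2$ generate a free monoid, and $G_d$ has exponential growth.
\end{theorem}

\begin{proof}
The relations hold because the generators concerned have disjoint supports. Let $u$ and $v$ be words over $A$ that are equal in $G$. By Lemma \ref{ell}, they have the same length $n$. We show by induction on $n$ that the relations transform $v$ into $u$. The case $n=0$ is trivial.

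If a word over $A$ takes a token along the route $x=x_0,x_1,\dots,x_m$, where $x_{j+1}=x_j\pm1$, then its section at $x$ is $a_{x_0}\cdots a_{x_{m-1}}$. No relation can be applied to such a word. Now $u|_x$ and $v|_x$ are equal in $G$, so they have the same length, at most $n$. If they are nonempty, both begin with $a_x$. Cancelling this letter, as in \cite{SK25}, and applying the inductive hypothesis, we find that they are identical words. Since also $u(x)=v(x)$, each token follows the same route under $u$ and $v$.

Let $a_i$ be the first letter of $u$. Then the token at $i$ moves first to $i+1$, and the token at $i+1$ moves first to $i$. So the first letter of $v$ that moves either of them is $a_i$, and no earlier letter is $a_{i-1}$, $a_i$ or $a_{i+1}$. We may therefore bring this letter to the front of $v$, cancel it, and apply the inductive hypothesis.
\end{proof}

\section{Structural Properties}\label{structure}

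In this section, we show that $\ell$ alone decides which tuples of elements of $G$ belong to $G$. From this we obtain $\St(\widehat k)$, $\Rist(\widehat k)$ and their quotient. We begin with two lemmas.

\begin{lemma}\label{transfer}
Given $x,y\in X$ and $h\in G$, there is $g\in G$ with $g(x)=y$ and $g|_x=h$. Consequently, $G$ is transitive on every level.
\end{lemma}

\begin{proof}
The element $a_i^{-1}a_{i+1}$ takes $i$ to $i+2$, and its section at $i$ is $a_{i+1}^{-1}a_{i+1}=e$. As $d$ is odd, for any $x,y\in X$ some product $t_{x,y}$ of these elements takes $x$ to $y$ with trivial section at $x$. Then $t_{x,i}\,a_i\,t_{i+1,x}$ fixes $x$ and has section $a_i$ there. Hence some $f\in G$ fixes $x$ and has $f|_x=h$, and we take $g=ft_{x,y}$. This element sends $xu$ to $y\,h(u)$, so transitivity follows by induction on the level.
\end{proof}

\begin{lemma}\label{braid}
If $h\in G$ and $\ell(h)=0$, then $x*h\in G$ for every $x\in X$.
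\end{lemma}

\begin{proof}
By \eqref{conj} and Lemma \ref{transfer}, the subgroup $K=\{h\in G:x*h\in G\}$ is independent of $x$ and normal in $G$. Listing only the sections at $i$, $i+1$ and $i+2$, since any others are trivial, we have
\begin{align*}
a_ia_{i+1}a_i&=(a_ia_{i+1},\ a_{i+1}a_i,\ a_{i+2}a_{i+1})\,(i\ \ i+2),\\
a_{i+1}a_ia_{i+1}&=(a_ia_{i+1},\ a_{i+1}a_{i+2},\ a_{i+2}a_{i+1})\,(i\ \ i+2).
\end{align*}
These differ only at the fixed point $i+1$. Therefore
\[
(a_ia_{i+1}a_i)^{-1}(a_{i+1}a_ia_{i+1})=(i+1)*(a_i^{-1}a_{i+2}),
\]
and $a_iK=a_{i+2}K$ for all $i$. As $d$ is odd, all the generators have the same image in $G/K$. Thus $hK=a_1^{\ell(h)}K$ for every $h\in G$.
\end{proof}

\begin{proposition}\label{first}
Let $g_1,\dots,g_d\in G$. Then $(g_1,\dots,g_d)\in G$ if and only if $4$ divides $\ell(g_1)+\dots+\ell(g_d)$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma \ref{ell}. For the converse, let $L\le\Z^d$ be the image of $\St(\widehat1)$ under $g\mapsto(\ell(g|_1),\dots,\ell(g|_d))$. By Lemma \ref{braid}, the tuple $(g_1,\dots,g_d)$ lies in $G$ as soon as $(\ell(g_1),\dots,\ell(g_d))\in L$. By \eqref{conj}, $L$ is invariant under all permutations of the standard basis $\epsilon_1,\dots,\epsilon_d$.

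Put $b=a_1\cdots a_{d-1}$ and $c=a_2\cdots a_d$. With $\sigma(x)=x-1$, we have
\[
b=(b,a_2,a_3,\dots,a_d)\sigma,\qquad c=(a_1,c,a_3,\dots,a_d)\sigma.
\]
The elements
\[
a_1^2=(a_1a_2,\,a_2a_1,\,e,\dots,e),\qquad bc^{-1}=(ba_1^{-1},\,a_2c^{-1},\,e,\dots,e)
\]
show that $L$ contains $2(\epsilon_1+\epsilon_2)$ and $(d-2)(\epsilon_1-\epsilon_2)$. By symmetry, it also contains $2(\epsilon_1+\epsilon_3)-2(\epsilon_2+\epsilon_3)=2(\epsilon_1-\epsilon_2)$. As $d$ is odd, $\epsilon_1-\epsilon_2\in L$. So $L$ contains every $\epsilon_x-\epsilon_y$, as well as a vector with coordinate sum $4$. It therefore contains every vector whose coordinate sum is divisible by $4$.
\end{proof}

\begin{theorem}\label{stab}
Let $k\ge1$ and let $g=(g_v)_{v\in X^k}$, with all $g_v\in G$. Define
\[
n(v)=\ell(g_v)\quad(|v|=k),\qquad n(u)=\frac12\sum_{x\in X}n(ux)\quad(|u|<k).
\]
Then $g\in\St(\widehat k)$ if and only if $n(u)$ is an even integer whenever $|u|<k$. In that case, $\ell(g|_u)=n(u)$ for all $|u|\le k$.
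\end{theorem}

\begin{proof}
If $g\in G$, then $n(u)=\ell(g|_u)$ by \eqref{double}. For $|u|<k$ this is even, since $g|_u\in\St(\widehat1)$. For the converse, work from level $k$ towards the root. Suppose that $g|_{ux}\in G$ and $\ell(g|_{ux})=n(ux)$ for all $x\in X$. These numbers have sum $2n(u)\in4\Z$, so $g|_u\in G$ by Proposition \ref{first}, and $\ell(g|_u)=n(u)$ by \eqref{double}.
\end{proof}

\begin{corollary}
The group $G_d$ is very strongly fractal.
\end{corollary}

\begin{proof}
If $g\in\St(\widehat k)$, then the tuple with $g$ at $x$, $g^{-1}$ at $x+1$ and $e$ elsewhere lies in $G$ by Proposition \ref{first}, and hence in $\St(\widehat{k+1})$. The opposite inclusion holds by self-similarity.
\end{proof}

For $k\ge1$, let $H_k=\ell^{-1}(2^{k+1}\Z)$, a normal subgroup of index $2^{k+1}$ in $G$.

\begin{theorem}\label{rist}
For $k\ge1$, we have $\Rist(\widehat k)=\prod_{v\in X^k}v*H_k$. The group $G_d$ is a branch group, but not a regular branch group.
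\end{theorem}

\begin{proof}
Apply Theorem \ref{stab} to $v*h$, where $v\in X^k$ and $h\in G$. Here $n(u)=\ell(h)/2^{k-|u|}$ if $u$ is a prefix of $v$, and $n(u)=0$ otherwise. So $v*h\in G$ if and only if $h\in H_k$, which gives the formula. It follows that $\St(\widehat k)/\Rist(\widehat k)$ embeds in the finite group $(G/H_k)^{d^k}$. Together with Lemma \ref{transfer}, this shows that $G$ is a branch group.

If a subgroup $K\le G$ satisfies $x*K\le K$ for all $x\in X$, then $v*K\le K$ for every vertex $v$. Hence $K\le\bigcap_kH_k=\ker\ell$, and $K$ has infinite index.
\end{proof}

Let $Y$ be the set of nonempty words over $X$ whose last letter is not $d$. It has $d^k-d^{k-1}$ elements on each level $k\ge1$.

\begin{theorem}\label{quotient}
For $k\ge1$, the homomorphism
\[
\theta_k:g\longmapsto\bigl(\ell(g|_v)\bmod 2^{|v|+1}\bigr)_{v\in Y,\ |v|\le k}
\]
on $\St(\widehat k)$ induces an isomorphism from $\St(\widehat k)/\Rist(\widehat k)$ onto
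\[
Q_k=\prod_{v\in Y,\ |v|<k}2\Z/2^{|v|+1}\Z\ \times\prod_{v\in Y,\ |v|=k}\Z/2^{k+1}\Z .
\]
\end{theorem}

\begin{proof}
The image lies in $Q_k$, since $\ell(g|_v)$ is even for $|v|<k$. Conversely, represent an element of $Q_k$ by integers $n(v)$. Extend $n$ to all vertices of length at most $k$ by
\[
n(\varnothing)=0,\qquad n(ud)=2n(u)-\sum_{x\ne d}n(ux).
\]
Then $n(u)$ is even whenever $|u|<k$. By Theorem \ref{stab}, the tuple $(a_1^{n(v)})_{v\in X^k}$ lies in $\St(\widehat k)$, and $\theta_k$ sends it to the given element.

To find the kernel, fix $g\in\St(\widehat k)$, and call a vertex $v$ \emph{null} if $2^{|v|+1}$ divides $\ell(g|_v)$. By Theorem \ref{rist}, $g\in\Rist(\widehat k)$ if and only if all of $X^k$ is null. By \eqref{double}, any $d$ of the $d+1$ vertices $u,u1,\dots,ud$ being null forces the remaining one to be null. Thus, if $X^k$ is null, then so are all the earlier levels, and $\theta_k(g)=0$. Conversely, suppose that $\theta_k(g)=0$. The root is null because $\ell(g)$ is even, and the vertices of $Y$ of length at most $k$ are null by assumption. Passing from each $u$ to $ud$, level by level, we see that $X^k$ is null.
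\end{proof}

\section{Rigid Kernel and Hausdorff Dimension}\label{kernel}

In this section, we pass to the limit in Theorem \ref{quotient}, and then compute the indices of the level stabilizers. The rigid kernel is the kernel of the natural map from $\widetilde G=\varprojlim G/\Rist(\widehat k)$ to $\overline G=\varprojlim G/\St(\widehat k)$. It therefore equals $\varprojlim\St(\widehat k)/\Rist(\widehat k)$, where the maps are induced by the inclusions $\St(\widehat{k+1})\le\St(\widehat k)$.

\begin{theorem}\label{main}
For every odd $d\ge3$, the rigid kernel of the branch group $G_d$ is isomorphic, as a profinite group, to
\[
\prod_{k\ge1}(\Z/2^k\Z)^{d^k-d^{k-1}}.
\]
In particular, it is neither torsion nor torsion-free, and $G_d$ does not have the congruence subgroup property.
\end{theorem}

\begin{proof}
For $g\in\St(\widehat{k+1})$, the tuple $\theta_k(g)$ is obtained from $\theta_{k+1}(g)$ by deleting the coordinates on level $k+1$. By Theorem \ref{quotient}, the rigid kernel is therefore the group of all families in $\prod_{v\in Y}\Z/2^{|v|+1}\Z$ whose truncation at level $k$ lies in $Q_k$ for every $k$. This condition says exactly that all coordinates are even. So the rigid kernel is
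\[
\prod_{v\in Y}2\Z/2^{|v|+1}\Z\ \cong\ \prod_{k\ge1}(\Z/2^k\Z)^{d^k-d^{k-1}}.
\]
Each cyclic factor gives torsion elements, whereas the element with $1$ in every coordinate on the right has infinite order.
\end{proof}

\begin{proposition}\label{branchkernel}
The branch kernel of $G_d$ is nontrivial.
\end{proposition}

\begin{proof}
For $v\in X^k$, the element $g=v*a_1^{2^{k+1}}$ lies in $\Rist(\widehat k)$ and has $\ell(g)=2$. So the finite index normal subgroup $H_1=\ell^{-1}(4\Z)$ contains no $\Rist(\widehat k)$.
\end{proof}

By Barnea and Shalev \cite{BS97}, the Hausdorff dimension of the closure of $G$ in $\Aut(T)$, for the metric defined by the level stabilizers, is
\[
\dim_H(\overline G)=\liminf_{k\to\infty}\frac{\log[G:\St(\widehat k)]}{\log[\Aut(T):\St_{\Aut(T)}(\widehat k)]}.
\]
The index in the denominator is $d!^{(d^k-1)/(d-1)}$.

\begin{theorem}\label{haus}
For $k\ge1$, we have $[\St(\widehat k):\St(\widehat{k+1})]=d!^{d^k}/2^{d^{k-1}}$. Consequently,
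\[
\dim_H(\overline{G_d})=1-\frac{\log2}{d\log d!}.
\]
\end{theorem}

\begin{proof}
The homomorphism $g\mapsto(\lambda_{g|_v})_{v\in X^k}$ on $\St(\widehat k)$ has kernel $\St(\widehat{k+1})$. We claim that its image consists of the tuples $(\sigma_v)$ with $\prod_{x\in X}\sgn\sigma_{ux}=1$ for every $u\in X^{k-1}$. The condition is necessary by Lemma \ref{ell}. Given such a tuple, choose $g_v\in G$ with $\lambda_{g_v}=\sigma_v$. Each sum $\sum_x\ell(g_{ux})$ is then even. Multiplying $g_{ud}$ by a power of $a_1^2$, we make this sum zero without changing the permutations. Now $(g_v)\in\St(\widehat k)$ by Theorem \ref{stab}, which proves the claim and the formula for the index.

Since $[G:\St(\widehat1)]=d!$, we obtain
\[
\log[G:\St(\widehat k)]=\frac{d^k-1}{d-1}\log d!-\frac{d^{k-1}-1}{d-1}\log2 .
\]
Dividing by $\frac{d^k-1}{d-1}\log d!$ and letting $k\to\infty$ gives the dimension.
\end{proof}

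\end{document}
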